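\documentclass[aps,twocolumn,amsmath,amssymb]{revtex4}
\begin{document}
\def\av#1{\langle#1\rangle}

\title{Optimal Acquaintance Strategies for Immunizing Scale-Free Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how few doses can stop an epidemic when the network can be explored only by asking nodes to name a random acquaintance. For the SIR model on random scale-free networks with exponent $2<\lambda<3$, $\lambda\neq5/2$, we find the least immunized fraction over all adaptive strategies, as a function of the number of questions, to leading order at small transmissibility. Acquaintance immunization needs a diverging multiple of the doses of targeted immunization; fewer than $e$ times as many questions remove the divergence. For $\lambda>5/2$ the optimum is attained by a new strategy, {\it repeat immunization}, in which named nodes are questioned until an answer recurs. Its excess over targeted immunization falls exponentially with the number of questions, at the best rate possible even when degrees are disclosed. For multiple-acquaintance rules the excess falls only as an inverse first power, and for $\lambda<5/2$ we prove that no strategy does better.
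\end{abstract}
\maketitle

Immunizing nodes at random does little against an epidemic on a scale-free network, since a spanning cluster survives until nearly every node is protected~\cite{AJB,CEBH}. Immunizing in order of decreasing degree is far cheaper~\cite{AJB,target}, but the degrees have to be known. Cohen, Havlin and ben-Avraham~\cite{CHB} avoided this requirement by asking random nodes to name a random acquaintance. They immunize the nodes that are named or, in a variant, those named by at least $n$ others. Their threshold for $n=1$ was later established rigorously~\cite{BJM}, and many refinements have followed~\cite{Holme,Gallos,HL,Liu}. These works evaluate particular rules, and leave open how low the threshold can be brought with a given number of questions. Here we find that limit, including its prefactor, for weakly transmissible diseases on scale-free networks. We construct strategies that reach it, and prove that no strategy, however adaptive, goes below it.

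We work with the configuration model. Each of $N$ nodes receives $k\ge1$ stubs, drawn independently from $P(k)$ subject to an even total, and the stubs are paired at random. We assume only that $P(k)\simeq ck^{-\lambda}$ at large $k$, with $2<\lambda<3$, and write $\alpha=3-\lambda$ and $\phi(k)=kP(k)/\av{k}$. The SIR (susceptible-infected-removed) epidemic with a fixed infectious period is bond percolation with a transmission probability $q$~\cite{SIR}. It is arrested if the largest cluster of unimmunized nodes has size $o(N)$. Targeted immunization removes the degrees above a cutoff $K$, where $q\sum_{k\le K}\phi(k)(k-1)$ reaches $1$. At small $q$ the cutoff and the immunized fraction are, to leading order,
\begin{equation}
\label{K}
K=\left(\frac{\alpha\av{k}}{cq}\right)^{1/\alpha},\qquad
f_T=\frac{cK^{1-\lambda}}{\lambda-1}\;.
\end{equation}
We take these as definitions, and measure degrees by $y=k/K$.

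A {\it question} may be put to any node. It answers with the node at the end of one of its stubs, chosen uniformly and afresh each time. A {\it strategy} asks at most $pN$ questions, each of which may depend on all earlier answers, and then immunizes at most $fN$ nodes. It may use random numbers and may know $P(k)$ and $q$. It must keep within its budgets and arrest the epidemic with probability tending to $1$ as $N\to\infty$. This limit is always taken first. Afterwards we let $q\to0$, so that $K\to\infty$, with
\begin{equation}
p\simeq t\av{k}/K
\end{equation}
and $t>0$ fixed. Asymptotic symbols other than $o(N)$ refer to the second limit, unless stated otherwise.

Our approach uses the fact that a node with few acquaintances soon repeats itself. Suppose that a node has been named by a neighbor, its {\it introducer}, and is then questioned several times. Call an answer a {\it repeat} if it is the introducer or an earlier answer of this series. The probability of $j$ answers without a repeat is $\pi_j(k)=\prod_{i=1}^j(1-i/k)$. Let
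\begin{equation}
g_j=\sum_k\phi(k)\pi_j(k)\;,\qquad m_j=g_1+\dots+g_j\;,
\end{equation}
with $g_0=1$, $m_0=0$, $g_\infty=0$ and $m=m_\infty$. A test that stops at the first repeat, or after $j$ answers, yields on average $m_j$ new names and $1-g_j$ repeats. Since $1-j^2/k\le\pi_j(k)\le e^{-j^2/2k}$, $g_j$ is of order $j^{4-2\lambda}$ at large $j$. Thus $m$ is finite precisely when $\lambda>5/2$.

The parameters of repeat immunization are $\tau>0$, $x\ge0$, a number of rounds $L$, and weights $w_j\ge0$ ($j=0,1,\dots,\infty$) with
\[
\beta\equiv\sum_jw_j\le1\;,\qquad \mu\equiv\sum_jw_jm_j\le1\;.
\]
Each node independently gets the mark $j$ with probability $w_j$, and is otherwise unmarked. Put $a=\lceil\sqrt K/\ln K\rceil$ and $b=\lceil\sqrt K\ln K\rceil$.

In round $0$ each node is asked once with probability
\[
p_0=\frac{\tau\av{k}}{K(1+\mu+\dots+\mu^{L-1})}\;.
\]
In round $d=1,\dots,L$ we test every marked node that was first named in round $d-1$. Ties for its introducer are broken by a random ordering. A node of mark $j$ {\it passes} if it gives $\min(j,a)$ answers without a repeat, and its test ends at the first repeat. The answers that are not repeats count as names of round $d$, except in round $L$, when they are discarded.

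A node is a {\it candidate} if it has passed, or has been named by two different nodes. If $x=0$, all candidates are immunized. If $x>0$, each candidate is asked $b$ further questions, which serve only to count the number $Z$ of pairs of equal answers. It is accepted for immunization if $Z\le\binom b2/(xK)$. Ordinary acquaintance immunization corresponds to $w_0=1$, $x=0$.

The threshold can be calculated on a tree. As $N\to\infty$, the neighborhood of a random node converges to a tree whose root has degree distribution $P(k)$ and whose other nodes have $\phi(k)$. The average over nodes of any bounded function of a neighborhood of fixed radius converges in probability to its mean on this tree~\cite{vdH}. This applies to the costs of the protocol, which has a finite range. Moreover, if the cluster of the root is almost surely finite, all but an arbitrarily small fraction of the nodes lie in clusters of bounded size, and the epidemic is arrested.

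Take a node $v$ and a neighbor $u$, and run the protocol in the branch that starts at $u$ while $v$ is kept silent. Let $\theta_d$ be the probability that $u$ then names $v$ by round $d$. Call the branch {\it active} if this happens by round $L-1$. Different branches are active independently, with probability $\theta=\theta_{L-1}$. In the real process the naming in the branch is identical, unless $v$ becomes the introducer of $u$, in which case $u$ cannot name $v$ in its test. Hence $v$ is named only from active branches, and it is named from every active branch in which it has not itself named anyone. The same holds round by round.

Now $u$ is silent until it is named, unless it is chosen in round $0$. Therefore $\theta_0=p_0/\av{k}$ and
\begin{eqnarray}
\theta_d&=&\theta_0+[1+O(p_0)]\sum_{k\ge2}\phi(k)
\frac{1-(1-\theta_{d-1})^{k-1}}{k-1}\nonumber\\
&&\times\sum_jw_j\sum_{i=1}^{\min(j,a)}\pi_i(k)\;,
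\end{eqnarray}
where $1/(k-1)$ is the chance that a given new answer of $u$ is $v$. The fraction is at most $\theta_{d-1}$, and is asymptotic to it at fixed $k$. Dominated convergence gives $\theta_d\simeq\theta_0+\mu\theta_{d-1}$, and so $\theta\simeq\tau/K$.

A node of degree $k$ is named with probability at most $k\theta$. The tests thus take at most $\theta\av{k}\sum_jw_j(m_j+1-g_j)$ questions per node. We add $p_0$ and note that $1/(1+\dots+\mu^{L-1})\to1-\mu$ as $L\to\infty$. The budget $t$ then covers all the rounds, up to an arbitrarily small excess, provided that
\begin{equation}
\label{budget}
\tau\Big[1+\sum_jw_j(1-g_j)\Big]\le t\;,\qquad \sum_jw_jm_j\le1\;.
\end{equation}

We turn to the doses. The number $H$ of active branches at a node of degree $yK$ is binomial, and tends to a Poisson variable of mean $\tau y$. A candidate either has $H\ge2$, or is marked and has $H=1$. The probability of this event tends to
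\begin{equation}
D(y)=1-e^{-\tau y}[1+(1-\beta)\tau y]\;.
\end{equation}
Nodes with $H\ge2$ form a fraction at most $\sum_kP(k)\min(1,k^2\theta^2)=O(K^{1-\lambda})$. Nodes that pass form a fraction at most $\theta\av{k}\sum_jw_jg_{\min(j,a)}$. For $x=0$ it follows that
\begin{equation}
\label{dose1}
f\le\Big[\tau\sum_jw_jg_j+o(1)\Big]\frac{\av{k}}{K}\;.
\end{equation}

We use $x>0$ only when $\lambda>5/2$ and all the weight is at $j=\infty$. Up to logarithms, the candidates then form a fraction $O(K^{1-\lambda})$, and their further questions cost $O(K^{3/2-\lambda})$ per node. This is $o(1/K)$, so (\ref{budget}) still suffices. The coincidences counted by $Z$ are pairwise independent, so $Z$ has mean $\binom b2/k\simeq(\ln K)^2/2y$ and a variance no larger than its mean. By Chebyshev's inequality, the acceptance probability tends to $1$ for $y>x$ and to $0$ for $y<x$, and is $O(y)$ for $y<x/2$. By Markov's inequality, the rejection probability is at most $x/y$. Define the immunization profile
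\begin{equation}
\label{cut}
I(y)=D(y)\ \ (y>x)\;,\qquad I(y)=0\ \ (y\le x)\;.
\end{equation}
The chance of receiving a dose is $O(y^2)$ at small $y$, so dominated convergence gives $f/f_T\le F[I]+o(1)$, where
\begin{equation}
\label{F}
F[I]=(\lambda-1)\int_0^\infty y^{-\lambda}I(y)\,dy\;.
\end{equation}
This also holds when $x=\beta=0$.

Next, follow a path of unimmunized nodes away from the root. An interior node $v$ of degree $k$ has at least $k-3$ branches that contain neither a part of the path nor its own answer in round $0$. Let $H'$ be the number of active ones among $k-3$ of them ($H'=0$ if $k\le3$). If $v$ is unmarked and $H'\ge2$, it is a candidate. If it is marked and $H'\ge1$, it is tested, and fails with probability at most $a^2/k$. So $v$ escapes immunization only on an event of probability at most $u_k$, the smaller of $1$ and
\[
\Pr(H'=0)+(1-\beta)\Pr(H'=1)+\frac{a^2}{k}+\Pr({\rm rejection})\;.
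\]
These events are independent along the path. They involve disjoint branches, and the outcome of each test can be drawn in advance, as a sequence of integers from $1$ to $k$ in which $1$ stands for the introducer. The mean number of transmitting paths of length $l$ is therefore at most $\av{k}[q\sum_k\phi(k)(k-1)u_k]^{l-1}$. We have $u_k\to1-I(y)$ for $y\ne x$, and $u_k=O(1/y)$ uniformly in $K$. By (\ref{K}), the factor in brackets tends to
\begin{equation}
\label{R}
R[I]=\alpha\int_0^\infty y^{2-\lambda}[1-I(y)]\,dy\;.
\end{equation}
The epidemic is arrested at small $q$ if $R<1$. We may allow $R=1$, since a slight increase of $\tau$ lowers $R$ and changes the costs only slightly. This increase and $1/L$ are sent to zero sufficiently slowly with $q$.

For $x=0$ the integral is
\begin{equation}
\label{RD}
R[D]=(t_1/\tau)^\alpha\,[1+(1-\beta)\alpha]\;,
\end{equation}
where, here and below,
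\begin{equation}
t_n=[\Gamma(n+\alpha)/\Gamma(n)]^{1/\alpha}\;,\qquad t_0=0\;.
\end{equation}
For $t\ge t_1$, the best value of the coefficient in (\ref{dose1}) is
\begin{equation}
\label{A}
A(t)=\min\Big\{\tau\sum_jw_jg_j:\ (\ref{budget})\ {\rm holds},\ R[D]\le1\Big\}\;.
\end{equation}
The minimum exists, because the weights form a compact set of measures on $\{0,1,\dots,\infty\}$ and the constraints are closed. It vanishes exactly when all the weight can be put at $j=\infty$, that is, for $t\ge t_*$, where
\begin{equation}
\label{tstar}
t_*=t_1\min_{0\le\beta\le\min(1,1/m)}(1+\beta)[1+(1-\beta)\alpha]^{1/\alpha}.
\end{equation}
Note that $t_1<t_*\le t_2=(1+\alpha)^{1/\alpha}t_1<e\,t_1$, and that $t_*=t_2$ if $m=\infty$. For $t>t_*$ the relevant quantity is
\begin{eqnarray}
\label{B}
B(t)&=&\inf\{F[I]:\ R[I]\le1,\ \tau(1+\beta)\le t,\nonumber\\
&&\qquad\qquad 0\le\beta\le\min(1,1/m)\}\;,
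\end{eqnarray}
taken over the profiles (\ref{cut}). It is finite, since some $x>0$ is then feasible.

The $n$-fold rule of Ref.~\cite{CHB} can be treated in the same way. Only round $0$ is used, with $\tau=t$, so a node is named exactly $H$ times. Immunize it if $H>n$, and with probability $\xi$ if $H=n$, where $n\ge2$. Names received along a path can only help. Hence (\ref{F}) and (\ref{R}) apply, with $I(y)$ the corresponding Poisson probability. If the nodes named $h$ times are left unimmunized, they contribute to $R$ the amount
\begin{equation}
\label{Rh}
\alpha t^{-\alpha}\,\frac{\Gamma(h+\alpha)}{h!}=\frac{t_{h+1}^\alpha-t_h^\alpha}{t^\alpha}\;.
\end{equation}
If they are immunized, and $h\ge2$, they contribute to $F$ the amount
\begin{equation}
\label{Fh}
(\lambda-1)t^{\lambda-1}\,\frac{\Gamma(h+1-\lambda)}{h!}
=t^{\lambda-1}(\gamma_h-\gamma_{h+1})\;,
\end{equation}
with $\gamma_h=\Gamma(h+1-\lambda)/\Gamma(h)$. Both sums telescope. For $t_n\le t\le t_{n+1}$, the condition $R=1$ fixes $\xi$ through $t^\alpha=\xi t_n^\alpha+(1-\xi)t_{n+1}^\alpha$, and $F$ equals
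\begin{equation}
\label{C}
C(t)=t^{\lambda-1}[\xi\gamma_n+(1-\xi)\gamma_{n+1}]\;.
\end{equation}

Finally, for $t<t_1$, immunizing all named nodes and a random fraction $f$ of the others gives $R=(1-f)(t_1/t)^\alpha$. Altogether, the epidemic can be arrested with
\begin{equation}
\label{main}
f\simeq\left\{
\begin{array}{ll}
1-(t/t_1)^\alpha\;, & t<t_1\;,\\[2pt]
A(t)\av{k}/K\;, & t_1\le t<t_*\;,\\[2pt]
B(t)f_T\;, & t>t_*,\ \lambda>5/2\;,\\[2pt]
C(t)f_T\;, & t>t_*,\ \lambda<5/2\;.
\end{array}\right.
\end{equation}
We now prove that this is the optimum: {\it every strategy with $p\simeq t\av{k}/K$ needs at least $1-o(1)$ times the right-hand side of (\ref{main})}.

Fix any strategy, and let $I(y)$ now denote the fraction that it immunizes among the nodes of degree $\lceil yK\rceil$. The estimates below hold with probability tending to $1$ as $N\to\infty$. We may therefore select outcomes on which they hold together, and pass to subsequences along which all bounded quantities converge ($I$ weakly). The condition of an even total has probability tending to $1/2$, so it can be ignored when the answers are analyzed. Counting the immunized nodes of degree between $\epsilon K$ and $K/\epsilon$, and letting $\epsilon\to0$, gives $\liminf f/f_T\ge F[I]$.

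We first show that $R[I]\le1$ is necessary. Delete the $J\le pN$ links that the answers have exposed. Given the degrees and the history, the immunized set is fixed and the remaining stubs are paired uniformly. Keep the unimmunized nodes with $\epsilon K\le k\le K/\epsilon$, and split every other node into nodes of degree one, as in Ref.~\cite{Janson}. The result is a configuration model with bounded degrees $k'$. Bond percolation on such a model has a giant cluster if $q\sum k'(k'-1)/\sum k'$ tends to a limit above $1$ (Theorem 3.9 of Ref.~\cite{Janson}, applied along a subsequence on which the degree distribution converges). That cluster would contain a connected set of order $N$ kept nodes. Over the kept nodes, $\sum k'(k'-1)$ differs from $\sum k^2$ by at most $4JK/\epsilon+\sum k=O(N)$, uniformly in $K$. This changes the criterion only by $O(q)$. Hence the part of (\ref{R}) between $\epsilon$ and $1/\epsilon$ is at most $1$ for every $\epsilon$, as claimed.

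To see what the answers can reveal, we generate the links with exponential clocks, a device borrowed from Ref.~\cite{JL}. Give every stub an independent exponential alarm time of mean $1$. When a questioned node picks a stub that is still unpaired, advance a common clock to the first alarm among the other unpaired stubs, and pair the two. By lack of memory the partner is uniform, as it should be. Each such step takes an exponential time of rate $N\av{k}[1+O(p)]$. With $M=N\av{k}/K$, the final time $S$ thus satisfies $KS=J/M+o(1)$.

Fix a small $\eta>0$, and let $\tau$ be the first multiple of $\eta$ above $KS$. Then, up to $o(1)$,
\begin{equation}
\label{J}
\tau-\eta\le J/M\le\tau\;,\qquad \tau\le t+\eta\;.
\end{equation}
Only finitely many values of $\tau$ can occur. We treat each as a constant, stopping the strategy if the clock passes $\tau/K$; the estimates then hold for all of them at once.

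Call a stub {\it early} if its alarm time is below $\tau/K$. Let class $h$ consist of the $N_h$ nodes with $h$ early stubs. Among nodes of degree $yK$, the classes have Poisson proportions of mean $\tau y$ in the limit. Consider an observer who is shown all the early stubs and their alarm times at the start. At each question the observer also sees which early or previously picked stub was picked, if any. In this part of the argument, such a pick is what we mean by a repeat. The observer can reconstruct every answer, so each decision of the strategy depends only on what the observer has seen and on independent random numbers.

A pick that is not a repeat exposes a new link. A repeat exposes none, unless the stub is early and still unpaired. By lack of memory, each question has probability at most $\tau/K$ of this exception, so it occurs $o(M)$ times. Thus
\begin{equation}
\label{count}
\#\,\mbox{non-repeats}\le J\;,\quad
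J+\#\,\mbox{repeats}\le tM+o(M)\;.
\end{equation}

The likelihood of the observations is a product over the nodes, since the choice of whom to ask contributes no factor that depends on the degrees. Given the observations, the degrees are therefore independent. In class $h$ their initial distribution is $P_h(k)\propto P(k)\binom khe^{-k\tau/K}$. Say that a member is at {\it level} $j$ if it has been asked $j$ times without a repeat. Its degree then has the distribution
\begin{equation}
\label{post}
\frac{P_h(k)}{G_j}\prod_{i=h}^{h+j-1}\Big(1-\frac ik\Big)\;,
\end{equation}
where $G_j$ is the normalization. Consequently, the members selected from a given level, whether for another question or for a dose, form an independent sample from (\ref{post}). The law of large numbers applies with error $o(N)$, uniformly in the size of the sample. We omit these errors.

Fix a class and a last level $r$. Let $N_hG_{j-1}s_j$ be the number of members selected from level $j-1$ for a $j$th question, and put $s_0=1$. Then $N_hG_js_j$ members reach level $j$. For $j<r$, let $N_hG_jw_j$ be the number that end at level $j$ and are immunized, and put $w_r=s_r$. We have $w_j\le s_j-s_{j+1}$ for $j<r$. Hence $s_i\ge\sum_{j\ge i}w_j$, and $\beta_h\equiv\sum_{j\le r}w_j\le1$. The $i$th questions produce $N_hG_is_i$ non-repeats and $N_h(G_{i-1}-G_i)s_i$ repeats. Summing over $i$, we find for this class
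\begin{eqnarray}
\#\,\mbox{non-repeats}&\ge&N_h\sum_{j\le r}w_j(G_1+\dots+G_j)\;,\label{n1}\\
\#\,\mbox{repeats}&\ge&N_h\sum_{j\le r}w_j(1-G_j)\;,\label{n2}\\
\#\,\mbox{doses}&\ge&N_h\sum_{j<r}w_jG_j\;.\label{n3}
\end{eqnarray}
An immunized member either ends at a level below $r$, or reaches level $r$, or has a repeat among its first $r$ picks. So, among the members of any given degree $k$, the immunized fraction is at most
\begin{equation}
\label{flat}
\beta_h+r(h+r)/k\;.
\end{equation}
In each use below, the second term vanishes as $K\to\infty$ at fixed $y$.

For class $0$ take $r=1$. Here $N_0\simeq N$ and $G_0=G_1=1$, so (\ref{n1}) and (\ref{n3}) give $\beta_0\le f+o(1)$. The unimmunized members of this class alone then contribute at least $(1-f)(t_1/\tau)^\alpha$ to $R$. Letting $\eta\to0$ proves the first line of (\ref{main}). In the other lines we may assume $f\to0$, so that $\beta_0=0$ in the limit.

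For class $1$ take $r$ large but fixed. Here $N_1\simeq\tau M$, $P_1\to\phi$ and $G_j\to g_j$. Insert (\ref{n1}) and (\ref{n2}) into (\ref{count}), use (\ref{J}), and then let $\eta\to0$ and $r\to\infty$. The weights have a limit as measures on $\{0,1,\dots,\infty\}$, and by Fatou's lemma this limit satisfies both constraints (\ref{budget}). With $\beta=\beta_1$, Eq.~(\ref{flat}) gives $I\le D$, so that $R[D]\le R[I]\le1$. By (\ref{n3}), the number of doses is at least $M[\tau\sum_jw_jg_j-o(1)]$. Comparison with (\ref{A}) proves the second line.

In the last two lines we may assume $f=O(f_T)=o(1/K)$. Then (\ref{n3}) forces all the weight of class $1$ to $j=\infty$, and (\ref{budget}) becomes $\tau(1+\beta)\le t$ and $\beta m\le1$. The ratio of the weights in (\ref{R}) and (\ref{F}) is proportional to $y^2$, which is strictly increasing. Among the profiles $0\le I\le D$ with $R[I]\le1$, the unique minimizer of $F$ therefore has the form (\ref{cut}). This proves the third line.

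For $\lambda<5/2$ we have $m=\infty$, and hence $\beta_1=0$. For each class $h\ge2$ take $r=a$. The ratio $N_h/(Nf_T)$ tends to (\ref{Fh}), with $\tau$ in place of $t$. Since $h-\lambda>-1$, the distribution $P_h$ is concentrated on degrees of order $K$, so $G_a\to1$. Equation (\ref{n1}) now yields
\begin{equation}
w_r=O\!\left(\frac{M}{aN_h}\right)=O(K^{\lambda-5/2}\ln K)\to0\;.
\end{equation}
By (\ref{n3}), the class receives at least $N_h[\beta_h-o(1)]$ doses. By (\ref{flat}), it contributes to $R$ at least $1-\beta_h$ times (\ref{Rh}), again with $\tau$ in place of $t$. The ratio of (\ref{Rh}) to (\ref{Fh}) is proportional to $(h+2-\lambda)(h+1-\lambda)$, which increases with $h\ge2$. The cheapest way to obtain $R\le1$ is thus to immunize the classes of largest $h$, at the cost $C(\tau)$. Lastly, $C(\tau)\ge C(t)$, because a rule for a smaller survey can be imitated by discarding names at random. This completes the proof of (\ref{main}).

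Equation (\ref{main}) shows where the known rules stand. Acquaintance immunization is the point $t=t_1$, $A=t_1$. No strategy that immunizes a vanishing fraction can ask asymptotically fewer questions. Its doses, however, exceed $f_T$ by a factor of order $K^{\lambda-2}\propto q^{-(\lambda-2)/(3-\lambda)}$. This factor becomes bounded as soon as $t$ passes $t_*<e\,t_1$.

For $\lambda>5/2$, repeat immunization also improves on every $n$-fold rule. When $t>t_2$, the profile of the best such rule lies strictly between $0$ and the function $D$ with $\beta=0$, $\tau=t$. It is not of the form (\ref{cut}), so $B(t)<C(t)$. The gain can even be unbounded. If nodes of degree one are common enough that $m\le1$, then $t_*\le2t_1<t_2$. For $2t_1<t<t_2$, our strategy needs $O(f_T)$ doses per node. A rule that only counts the names in a random survey must there immunize a positive fraction of the nodes named once, which takes of order $1/K$ doses per node.

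The two strategies also approach targeted immunization at different rates. At large $t$, the expansion $\Gamma(n+z)/\Gamma(n)=n^z[1+z(z-1)/2n+O(n^{-2})]$ gives
\begin{equation}
C(t)=1+\frac{\lambda-1}{t}+O(t^{-2})\;.
\end{equation}
In (\ref{B}), the choice $\beta=0$, $\tau=t$ gives $R=x^\alpha+O(e^{-t})$ for $1-1/t\le x\le1$. Some $x=1-O(e^{-t})$ is therefore feasible, and
\begin{equation}
\label{exp}
B(t)\le x^{1-\lambda}=1+O(e^{-t})\;.
\end{equation}

Reports of degrees cannot improve this exponential rate. Suppose that every node that is named or approached discloses its degree, and that the strategy may choose which of a node's links is reported. Let each reported link, and each approach that reports no link, count as one question. The argument for class $0$ is unchanged, so $I(y)\le1-e^{-ty}$ whenever $f\to0$. Adding $(\lambda-1)(R-1)/\alpha\le0$ to $F$, and dropping the nonnegative contribution of $y<1$, we obtain
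\begin{equation}
F-1\ge(\lambda-1)\int_1^\infty(y^{2-\lambda}-y^{-\lambda})e^{-ty}\,dy\;.
\end{equation}
At large $t$ this is asymptotic to $2(\lambda-1)e^{-t}/t^2$. For $\lambda>5/2$, coming within a factor $1+\delta$ of targeted immunization thus takes $t\simeq\ln(1/\delta)$ as $\delta\to0$, with or without degree reports. For $\lambda<5/2$, without them, it takes $t\simeq(\lambda-1)/\delta$.

Several ingredients of our strategy have appeared before. Holme~\cite{Holme} studied chains in which named nodes name others. Counting names and then checking the degrees of the leading candidates is the two-stage method of Avrachenkov {\it et al.}~\cite{ALOS}. Holme and Litvak~\cite{HL} applied it to vaccination, in a numerical and heuristic study that weighs the cost of information against that of doses. That method relies on reported degrees, as do the strategies of Gallos {\it et al.}~\cite{Gallos} and Liu {\it et al.}~\cite{Liu}, which come close to targeted immunization. Estimating a degree from coincidences among random neighbors is also known~\cite{RT,Eden}, and bounds on the number of queries have been obtained for the different problem of seeding a contagion~\cite{Eckles}. To our knowledge, neither a bound on the doses that holds for all adaptive strategies with a given number of questions, nor a strategy attaining it, has been given before.

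The assumptions matter in applications. Optimality is proved for uncorrelated networks in the limit of small $q$, and we make no such claim at $q=1$. At exactly $\lambda=5/2$ the first two lines of (\ref{main}) hold, but for $t>t_2$ our arguments only place the constant between $B(t)$ and $C(t)$. The tests also require successive answers to be independent. This is natural for a computer that returns a random entry of its address book. People tend to avoid repeating themselves, and would have to draw their answers from a contact list.

To summarize, we have found the optimal exchange between questions and doses for immunization by random acquaintances on scale-free networks at small transmissibility. As the number of questions grows, the necessary fraction of doses drops at two sharp thresholds, first from order $1$ to order $1/K$, and then to the order of targeted immunization. For $\lambda>5/2$, repeat immunization attains the optimum beyond the second threshold, and approaches the targeted value exponentially fast without being told any degree.

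We end with the reason for the exponent $5/2$, which does not involve the epidemic. A budget of order $N/K$, shared among the $NK^{1-\lambda}$ nodes of degree about $K$, leaves $K^{\lambda-2}$ questions for each, while a repeat takes about $K^{1/2}$. We therefore expect the same boundary in other searches for hubs by random-neighbor sampling, such as the crawling of peer-to-peer networks.

\begin{thebibliography}{99}
\bibitem{AJB} R. Albert, H. Jeong, and A.-L. Barab\'asi, Nature {\bf 406}, 378 (2000).
\bibitem{CEBH} R. Cohen, K. Erez, D. ben-Avraham, and S. Havlin, Phys. Rev. Lett. {\bf 85}, 4626 (2000).
\bibitem{target} D. S. Callaway, M. E. J. Newman, S. H. Strogatz, and D. J. Watts, Phys. Rev. Lett. {\bf 85}, 5468 (2000); R. Pastor-Satorras and A. Vespignani, Phys. Rev. E {\bf 65}, 036104 (2002).
\bibitem{CHB} R. Cohen, S. Havlin, and D. ben-Avraham, Phys. Rev. Lett. {\bf 91}, 247901 (2003).
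\bibitem{BJM} T. Britton, S. Janson, and A. Martin-L\"of, Adv. Appl. Probab. {\bf 39}, 922 (2007).
\bibitem{Holme} P. Holme, Europhys. Lett. {\bf 68}, 908 (2004).
\bibitem{Gallos} L. K. Gallos, F. Liljeros, P. Argyrakis, A. Bunde, and S. Havlin, Phys. Rev. E {\bf 75}, 045104(R) (2007).
\bibitem{HL} P. Holme and N. Litvak, {\it Cost-efficient vaccination protocols for network epidemiology}, arXiv:1612.07425.
\bibitem{Liu} Y. Liu {\it et al.}, {\it Efficient network immunization under limited knowledge}, arXiv:2004.00825.
\bibitem{SIR} P. Grassberger, Math. Biosci. {\bf 63}, 157 (1983); M. E. J. Newman, Phys. Rev. E {\bf 66}, 016128 (2002).
\bibitem{vdH} R. van der Hofstad, {\it Random Graphs and Complex Networks}, Vol. 2 (Cambridge University Press, 2024), Chaps. 2 and 4.
\bibitem{Janson} S. Janson, Electron. J. Probab. {\bf 14}, 86 (2009); arXiv:0804.1656.
\bibitem{JL} S. Janson and M. J. Luczak, Random Struct. Algorithms {\bf 34}, 197 (2009).
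\bibitem{ALOS} K. Avrachenkov, N. Litvak, L. Ostroumova Prokhorenkova, and E. Suyargulova, {\it Quick detection of high-degree entities in large directed networks}, arXiv:1410.0571.
\bibitem{RT} D. Ron and G. Tsur, ACM Trans. Comput. Theory {\bf 8}, 15 (2016).
\bibitem{Eden} T. Eden, S. Jain, A. Pinar, D. Ron, and C. Seshadhri, {\it Provable and practical approximations for the degree distribution using sublinear graph samples}, arXiv:1710.08607.
\bibitem{Eckles} D. Eckles, H. Esfandiari, E. Mossel, and M. A. Rahimian, {\it Seeding with costly network information}, arXiv:1905.04325.
\end{thebibliography}
\end{document}
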